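\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{FP}{The Futer--Purcell Criterion}

\title[An explicit embedding in which every knot is hyperbolic]{Every graph has an explicit embedding in $S^3$ in which every knot is hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A graph may be forced to contain knots no matter how it is placed in $S^3$. Conway and Gordon \cite{CG} proved that this happens for $K_7$, and Flapan \cite{Fl} showed that larger complete graphs are forced to contain arbitrarily complicated knots. However, no graph is forced to contain a torus knot or a satellite knot. Indeed, Flapan and Howards \cite{FH} proved that any graph can be embedded so that all of its non-trivial knots are hyperbolic. Their proof combines a computer verification that three links are hyperbolic, an analysis of essential tori and annuli, and two rounds of hyperbolic Dehn surgery.

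The same conclusion follows from a more general theorem of Kent and Souto \cite[Theorem 6]{KS}, which treats links and other subgraphs as well as knots. They re-embed the graph once for each subgraph. Each step uses Myers' existence theorem for arcs with hyperbolic exterior \cite{My2}, his gluing lemma, and the hyperbolicity of the exteriors of Suzuki's Brunnian graphs. Neither proof identifies a particular embedding which works.

In this paper we write down such an embedding, and give a short proof that every knot and link in it is hyperbolic. Our argument takes place entirely in the projection plane. The only result we quote is a criterion of Futer and Purcell \cite{FP} for a single link diagram to represent a hyperbolic link (like both earlier proofs, it ultimately rests on Thurston's Hyperbolization Theorem). The hypotheses of this criterion are normally destroyed when strands are erased, so our task is to find one diagram of the graph in which they hold for all cycles at once. We do this by drawing each edge with three line segments and putting the same pretzel tangle at every double point. The idea of inserting copies of a fixed tangle to force hyperbolicity goes back at least to Myers \cite{My1}, and long twists also play a central role in \cite{FH}.

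Our graphs are finite, and may have loops and multiple edges. A link in an embedded graph is a non-empty union of disjoint cycles, and a knot is a link with one component. If we subdivide each edge of a graph into four edges, we obtain a simple bipartite graph, which is a subgraph of some complete bipartite graph $K_{n,n}$. Thus it is enough to embed $K_{n,n}$.

We start with a preliminary drawing of $K_{n,n}$ in the plane. For $1\leq i,j\leq n$, put the vertex $a_i$ at $(0,i)$ and the vertex $b_j$ at $(3,j)$, and draw the edge $a_ib_j$ as the polygonal path through the points
$$(0,\,i),\qquad (1,\,-ni-j),\qquad (2,\,-nj-i),\qquad (3,\,j)$$
(see Figure \ref{fig}). We call the first and last segments of this path its {\bf left segment} and {\bf right segment}, and refer to both as {\bf end segments}. The drawing has the following properties.

\begin{enumerate}
\item No edge crosses itself, and two end segments with a common vertex do not cross.
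\item Any two left segments either have a common vertex or cross. The same is true of any two right segments.
\end{enumerate}

\noindent Property (1) is immediate. For (2), observe that if $i<i'$ then $ni+j<ni'+j'$ for all $j$ and $j'$. Hence a left segment at $a_i$ starts below a left segment at $a_{i'}$ and ends above it. The argument for right segments is the same. After moving the bends of the edges slightly up or down, we may also assume that, away from the vertices, edges meet only in transverse double points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.47]
\foreach \i in {1,2}{
  \foreach \j in {1,2}{
    \draw[thick] (0,\i)--(1,{-2*\i-\j})--(2,{-2*\j-\i})--(3,\j);}
  \node[circle,fill,inner sep=1.4pt,label=left:{$a_{\i}$}] at (0,\i) {};
  \node[circle,fill,inner sep=1.4pt,label=right:{$b_{\i}$}] at (3,\i) {};}
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=0.43]
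\foreach \x in {0,3,6}{
  \foreach \y in {0,...,6}{
    \draw[thick] (\x+1,\y) to[out=90,in=-90] (\x,\y+1);
    \fill[white] (\x+0.5,\y+0.5) circle (0.22);
    \draw[thick] (\x,\y) to[out=90,in=-90] (\x+1,\y+1);}}
\foreach \x in {1,4}{
  \draw[thick] (\x,7) to[out=90,in=90] (\x+2,7);
  \draw[thick] (\x,0) to[out=-90,in=-90] (\x+2,0);}
\draw[thick] (0,7) to[out=90,in=-30] (-1.8,8.2);
\draw[thick] (7,7) to[out=90,in=210] (8.8,8.2);
\draw[thick] (0,0) to[out=-90,in=30] (-1.8,-1.2);
\draw[thick] (7,0) to[out=-90,in=150] (8.8,-1.2);
\draw[dashed] (-1.8,-1.2) rectangle (8.8,8.2);
\node at (-0.9,3.5) {$F_0$};
\node at (2,3.5) {$F_1$};
\node at (5,3.5) {$F_2$};
\node at (7.9,3.5) {$F_3$};
\end{tikzpicture}
\caption{The preliminary drawing for $n=2$, and the box which replaces each double point.}
\label{fig}
\end{figure}

\begin{definition}
A {\bf column} is a vertical $2$-string braid consisting of seven half twists of the same sign. A {\bf box} is a rectangle containing the $(7,7,7)$ pretzel tangle of Figure \ref{fig}. That is, it contains three columns side by side, with neighboring columns joined by one arc at the top and one arc at the bottom, and with the four remaining ends running to the corners of the rectangle.
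\end{definition}

Since seven is odd, each of the two strands of a box runs once through each column, going down, up, down or up, down, up. Hence each strand joins opposite corners of the box and never crosses itself. We can therefore replace a small neighborhood of each double point of our drawing by a box, and obtain a diagram of an embedding $\Gamma$ of $K_{n,n}$ in $S^3$. We keep the names of the segments which have been rerouted through boxes. Two segments cross now if and only if they crossed before, and no segment crosses itself. So (1) and (2) still hold.

In order to state the criterion, we regard a link diagram as a $4$-valent graph in $S^2$ with crossing information, and call its complementary regions faces. The words vertex and edge will continue to refer to $\Gamma$.

\begin{definition}
Let $D$ be a connected link diagram. A {\bf bigon} is a face with two sides. A {\bf twist region} is a maximal row of bigons joined end to end at crossings, or a single crossing which touches no bigon. We say that $D$ is {\bf prime} if every simple closed curve which meets $D$ transversely in two points, neither of them a crossing, bounds a disk containing no crossings. We say that $D$ is {\bf twist-reduced} if every simple closed curve which meets $D$ in just two crossings, passing between opposite corners at each, bounds a disk in which $D$ consists of a row of bigons joining these two crossings.
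\end{definition}

In \cite{FP} the last curve is drawn pushed slightly off the two crossings, so that it meets $D$ in four points. The following is \cite[Theorem 1.4]{FP}.

\begin{FP}
If a link in $S^3$ has a connected, prime, twist-reduced diagram with at least two twist regions, and every twist region contains at least six crossings, then the link is hyperbolic.
\end{FP}

Now let $L$ be any link in $\Gamma$, and let $D$ be the diagram of $L$ which remains when we erase all other edges from the diagram of $\Gamma$. A box which loses a strand loses all of its crossings. Thus every crossing of $D$ lies in a box which has kept both strands, and we call such a box {\bf intact}. Since $L$ passes through at least two of the vertices $a_i$, it follows from (2) that at least one box is intact.

\begin{lemma}\label{prime}
The diagram $D$ is connected and prime.
\end{lemma}

\begin{proof}
By (2), every end segment meets every edge in the diagram. In particular, $D$ is connected.

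Let $\gamma$ be a simple closed curve meeting $D$ transversely in two points which are not crossings. We may assume that they are not vertices either. Since $L$ has more than two edges, some edge $e$ of $L$ misses $\gamma$. Let $\Delta$ be the disk bounded by $\gamma$ which is disjoint from $e$. As every end segment meets $e$, no end segment is contained in $\Delta$. Hence no component of $L$ is contained in $\Delta$, and the part of $D$ in $\Delta$ is the projection of a single arc $A$ of $L$.

If $A$ contains no vertex, then it lies in one edge. If $A$ contains a vertex $v$, then it lies in the union of the two end segments of $L$ at $v$, because it cannot contain the whole of either one. In both cases, (1) shows that $A$ does not cross itself. Thus $\Delta$ contains no crossings.
\end{proof}

\begin{lemma}\label{twist}
The twist regions of $D$ are the columns of the intact boxes, and $D$ is twist-reduced.
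\end{lemma}

\begin{proof}
Consider a face which touches a crossing of some column, and is not one of the six bigons within that column. Either it runs along a side of the column and touches seven crossings, or it runs along the top or bottom of the box and touches all three columns. In neither case is it a bigon. Hence the twist regions are precisely the columns.

Given an intact box, let $F_0$, $F_1$, $F_2$, $F_3$ be the faces beside its columns, listed from left to right as in Figure \ref{fig}. The faces $F_1$ and $F_2$ are enclosed in the box. So each of them is distinct from the other three faces in the list, and touches no other box. Every column of the box has $F_1$ or $F_2$ beside it. It follows that the two faces beside a column are distinct, and that no other column of $D$ lies between the same two faces.

Now let $\gamma$ be a simple closed curve which meets $D$ in just two crossings $x$ and $y$, passing between opposite corners at each. Suppose that $\gamma$ passes through one of them vertically, that is, along its column. Whenever $\gamma$ enters a bigon through one crossing, it has to leave through the other. So $\gamma$ would pass through all seven crossings of the column, which is impossible. Thus $\gamma$ passes horizontally through both $x$ and $y$.

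Consequently, the two arcs of $\gamma-\{x,y\}$ lie in the two faces beside the column of $x$, and these are also the two faces beside the column of $y$. Hence $x$ and $y$ are in the same column. Since $D$ is connected, its faces are disks. So we can isotope the two arcs within their faces until they run alongside this column from $x$ to $y$. Therefore $\gamma$ bounds a disk in which $D$ consists of the row of bigons joining $x$ to $y$.
\end{proof}

\begin{thm}
Every graph $G$ has an embedding in $S^3$ in which every knot and every link is hyperbolic.
\end{thm}

\begin{proof}
Choose $n$ so that a subdivision of $G$ is a subgraph of $K_{n,n}$. Then the embedding $\Gamma$ of $K_{n,n}$ restricts to an embedding of $G$. Any knot or link $L$ in this embedding is a link in $\Gamma$. By Lemmas \ref{prime} and \ref{twist}, its diagram $D$ is connected, prime, and twist-reduced, and each twist region has seven crossings. Since some box is intact, there are at least three twist regions. Hence $L$ is hyperbolic by the Futer--Purcell Criterion.
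\end{proof}

\bigskip

\end{document}
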